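\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
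\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Up}{\Upsilon}
\newcommand{\ti}{\tilde}
\newcommand{\bs}{\boldsymbol}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{A short proof of Joyce's wall-crossing formula\\ in abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce has defined homology classes which count semistable objects in an abelian category and which extend virtual classes to moduli stacks with strictly semistable points. He proved that they obey a universal wall-crossing formula in a Lie algebra coming from a vertex algebra.

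We give a short proof of these results, including the cases of weak stability conditions and reduced obstruction theories. It uses one $\Gm$-localization, on a moduli space of objects with two vectors. This shows that the pair invariants form a flat connection, whose horizontal section is the exponential of the invariants. It also shows that an ordered product of flag invariants, taken over a ring of square-zero variables, does not depend on the stability parameter. The wall-crossing formula follows by evaluating this product at two values of the parameter.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\A$ be a $\CC$-linear abelian category of geometric origin, such as the coherent sheaves on a projective surface. A weak stability condition $\tau$ and a class $\al$ determine open substacks $\M^\st_\al(\tau)\subseteq\M^\sst_\al(\tau)$ of the rigidified moduli stack $\M^\pl$. If these coincide, then in good cases they have a virtual class in $H_*(\M^\pl)$. One wants a substitute for this class when they do not coincide, and a formula for its dependence on $\tau$.

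Joyce \cite[Th.s 5.7--5.9, summarized in Th.~1.16]{J} provides both, confirming conjectures of Gross--Joyce--Tanaka \cite{GJT}. His proof fills \cite[Ch.~9--11]{J}. Our aim is a short proof of these three theorems, which appear below as Theorems \ref{thmA}--\ref{thmC}. From \cite{J} we take only the setting, including the Lie algebra in which the theorems are stated. Remark \ref{reading} spells out three points which that setting leaves implicit. We do not discuss the equivariant extension \cite[Th.~5.13]{J}, or the verification of the hypotheses in examples.

Sections \ref{s2}--\ref{s3} give background, \S\ref{s4} states the results, and \S\ref{s5}--\S\ref{s8} prove them.

\subsection{Summary of the proof}

Each `framing functor' $F_k$ from $\A$ to vector spaces gives moduli spaces of pairs $(E,u)$ with $u\in F_k(E)$, and a generating series $\Up^k$ of their virtual classes. Let $\partial_k$ be the derivation which multiplies the term of class $\be$ by $n_k(\be)=\dim F_k(E)$. Localization on a space of triples $(E,u_1,u_2)$ gives
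\begin{equation}
\partial_{l}\Up^{k}-\partial_{k}\Up^{l}+[\Up^{k},\Up^{l}]=0.
\label{flat}
\end{equation}
So the equations $\partial_kA=\Up^kA$ have a common solution $A=1+\sum_\be A_\be$. The invariants are the components of $\log A$.

Now let $\ti\tau$ be a small perturbation of $\tau$, and consider objects with a complete flag in $F_k(E)$. Their walls are simple, and the formula for crossing one is again \eqref{flat}, with two graded pieces of the flag in the role of $F_k,F_l$. We record the steps of a flag by variables $q_i$ with $q_i^2=0$. The slope-ordered product of all flag invariants is then the same in every chamber. In the first chamber it telescopes to $1+\sum_\be A_\be(q_1+\cdots+q_N)^{n_k(\be)}$. In the last it has the form $B_+A'B_-$, where the middle factor contains the invariants of $\ti\tau$. Solving for $A'$ gives Joyce's coefficients. Connectedness of $[0,1]$ then extends the formula to arbitrary~$\ti\tau$.

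\subsection{Relation to earlier work}

The closest work is \cite{J}, and the geometric ingredients are inherited from it and its sources. Pair invariants come from Mochizuki \cite{Moch} and Joyce--Song \cite{JS}, and master spaces from Thaddeus \cite{Thad}. The use of flags to make walls simple, and of a master space to compare two framings, is due to Mochizuki. The identification of a residue with the Lie bracket, the master space in Proposition \ref{simple}, and the ideas of Lemmas \ref{reduce} and \ref{words} are Joyce's. Slope-ordered products come from Reineke \cite{Rein} and Kontsevich--Soibelman \cite{KS}; see also \cite[\S4.2]{GJT}. The substitution of a sum of square-zero variables is borrowed from Gross--Pandharipande--Siebert \cite[\S1.4]{GPS}.

The saving comes from how these are combined. The two localization computations of \cite[\S9.2, \S10.6]{J} become one, with a canonical insertion which cancels the framing part of the normal bundle. The binomial identities of \cite[\S9.3]{J} become the uniqueness of solutions of a linear differential equation. Most importantly, the auxiliary Lie algebra, the second family of stability conditions, the vanishing theorems and the nested inductions of \cite[\S10.3--\S10.5]{J} are not needed. They are replaced by Proposition \ref{constant} and Lemma~\ref{telescope}.

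Liu \cite{Liu}, Kuhn--Liu--Thimm \cite{KLT}, Bojko \cite{Boj} and Bojko--Kuhn--Liu--Thimm \cite{BKLT} carry Joyce's strategy over to K-theory and to Calabi--Yau categories. For torsion-free sheaves, \cite{Boj} also has another argument for independence of the framing. Karpov--Moreira \cite{KM} give a different proof in K-theory which needs no framings. It rests on Halpern-Leistner's virtual non-abelian localization theorem, assumes good moduli spaces, leaves aside reduced obstruction theories, and yields the homological formula after pairing with tautological classes. We use only $\Gm$-localization, and work in $H_*(\M^\pl)$ itself.

\section{Background from Algebraic Geometry}
\label{s2}

We work over $\CC$, with rational Betti (co)homology. A perfect obstruction theory $\EE\to\LL_X$ on a proper algebraic space embeds the intrinsic normal cone $\mathfrak C_X$ in the vector bundle stack $\mathfrak E=h^1/h^0(\EE^\vee)$. Intersecting with the zero section gives the virtual class $[X]_\virt$, which is multiplicative under products \cite{BF,Kre}. A quasi-smooth derived enhancement of $X$ gives such an obstruction theory.

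Write $L$ for the tautological line bundle on $[*/\Gm]$, and $z=c_1(L)$. For a perfect complex $D$ and $w\ne0$ put $e(L^w\otimes D)=\sum_i(wz)^{\rank D-i}c_i(D)$, and extend $e$ multiplicatively to direct sums.

\begin{thm}
\label{virt}
{\bf(a)} {\rm(Manolache \cite[\S4]{Man}.)} Let $f:X\to Y$ be the truncation of a smooth morphism of proper quasi-smooth derived algebraic spaces. Then $[X]_\virt=f^*[Y]_\virt$ in Chow groups. Hence if all fibres have Euler characteristic $c$, then $f_*([X]_\virt\cap\ctop(T_f))=c\,[Y]_\virt$.

{\bf(b)} {\rm(Graber--Pandharipande \cite{GP}; in this generality \cite[Th.~D]{AKLPR}.)} Let $\Gm$ act on a proper quasi-smooth derived algebraic space with truncation $W$ and obstruction theory $\EE$. On the fixed locus, the weight zero part of $\EE$ is a perfect obstruction theory. Let $\mathcal N$ be the dual of the remaining part. Then for all $\eta\in H^*_{\Gm}(W)$,
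\[
\int_{[W^{\Gm}]_\virt}\eta\,e(\mathcal N)^{-1}=\int_{[W]_\virt}\eta .
\]
In particular, the left hand side has no $z^{-1}$ term.
\end{thm}

The Euler class in \cite{AKLPR} is defined abstractly. It agrees with ours when $\mathcal N$ has a global resolution, and one reduces to that case by pulling back to a projective scheme which surjects onto $W^{\Gm}$.

\begin{lem}
\label{reduce}
Let $Z$ be a proper algebraic space. Suppose that a perfect obstruction theory $\EE\to\LL_Z$ factors through perfect obstruction theories $\EE_0,\EE_1$, with distinguished triangles $\cO^{m_i}[1]\to\EE\to\EE_i$ and $m_0\le m_1$. Then their virtual classes satisfy $[Z]_0=[Z]_1$ if $m_0=m_1$, and $[Z]_0=0$ if $m_0<m_1$.
\end{lem}

\begin{proof}
The dual triangles give surjections $\si_i:\mathfrak E\to Z\times\CC^{m_i}$ with kernels $\mathfrak E_i$, both containing $\mathfrak C_Z$. Put $m=m_1-m_0$, and for $y\in\CC$ consider
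\[
\mathfrak E\times\CC^m\longrightarrow Z\times\CC^{m_1},\qquad (\xi,v)\longmapsto(1-y)(\si_0\xi,v)+y\,\si_1\xi .
\]
This vanishes on $\mathfrak C_Z\times0$. As $Z$ is proper, it is surjective for $y$ in a Zariski open set containing $0$ and $1$. Over this connected curve the kernels form a vector bundle stack containing the constant family $\mathfrak C_Z$. So the homology class of the intersection of $\mathfrak C_Z$ with the zero section does not depend on $y$. At $y=0$ the kernel is $\mathfrak E_0$, and the class is $[Z]_0$. At $y=1$ the kernel is $\mathfrak E_1\times\CC^m$, and the class is $[Z]_1\cap c_m(\cO^m)$.
\end{proof}

\section{Abelian categories and stability}
\label{s3}

Let $K(\A)$ be a quotient of $K_0(\A)$ in which only the zero object has class $0$, and let $C(\A)$ be the set of classes of nonzero objects. We evaluate functions of classes on objects without comment. A \emph{weak stability condition} is a map $\tau$ from $C(\A)$ to a totally ordered set with the \emph{see-saw property}: $\tau(\be+\ga)$ lies weakly between $\tau(\be)$ and $\tau(\ga)$. An object $E\ne0$ is \emph{semistable} if $\tau(E')\le\tau(E/E')$ for all $0\ne E'\subsetneq E$, and \emph{stable} if these inequalities are strict.

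Thus $E$ is semistable with $\tau(E)=t$ if and only if its nonzero subobjects have $\tau\le t$ and its nonzero quotients have $\tau\ge t$. Such objects, together with $0$, form a subcategory $\cC_t$ closed under extensions, direct summands and images. A \emph{Harder--Narasimhan (HN) filtration} is one with semistable factors on which $\tau$ strictly decreases. These are unique and compatible with direct sums.

\begin{dfn}
\label{coeffs}
A \emph{word} is a sequence $\bs\al=(\al_1,\ldots,\al_m)$ in $C(\A)$, of length $|\bs\al|=m\ge1$. A \emph{grouping} cuts it into consecutive nonempty blocks $\bs\al^1,\ldots,\bs\al^p$. The sums of the blocks then form a new word $\bs\be$.

Let $\tau,\ti\tau$ be weak stability conditions. Suppose that for every $i<m$,
\[
\tau(\al_i)\le\tau(\al_{i+1})\iff\ti\tau(\al_1+\cdots+\al_i)>\ti\tau(\al_{i+1}+\cdots+\al_m).
\]
Then put $S(\bs\al;\tau,\ti\tau)=(-1)^r$, where $r$ counts the $i$ for which both sides hold. Otherwise put $S(\bs\al;\tau,\ti\tau)=0$. Define
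\begin{equation}
U(\bs\al;\tau,\ti\tau)=\sum\frac{(-1)^{l-1}}{l}\prod_{i=1}^lS(\bs\be^i;\tau,\ti\tau)\prod_{j=1}^p\frac1{|\bs\al^j|!}.
\label{U}
\end{equation}
The sum is over groupings $\bs\al^1,\ldots,\bs\al^p$ of $\bs\al$ with $\tau$ constant on each block, and over groupings $\bs\be^1,\ldots,\bs\be^l$ of the resulting word such that the sum of each block has the same $\ti\tau$ as $\al_1+\cdots+\al_m$.
\end{dfn}

The next theorem collects purely combinatorial results of Joyce \cite[Th.s 4.6, 4.8, 5.4]{J4}.

\begin{thm}
\label{comb}
{\bf(a)} If $S(\bs\al;\tau,\ti\tau)\ne0$, there are $j,k$ with $\tau(\al_j)\le\tau(\al_i)\le\tau(\al_k)$ for all $i$, and $\ti\tau(\al_j)\ge\ti\tau(\al_k)$.

{\bf(b)} $U(\bs\al;\tau,\tau)$ is $1$ if $|\bs\al|=1$, and $0$ otherwise. For any third weak stability condition $\hat\tau$, summing over all groupings of $\bs\al$ gives
$U(\bs\al;\tau,\ti\tau)=\sum U(\bs\be;\hat\tau,\ti\tau)\prod_jU(\bs\al^j;\tau,\hat\tau)$.

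{\bf(c)} There are $\ti U(\bs\al;\tau,\ti\tau)\in\QQ$ such that in the free associative algebra on symbols $e_\ga$, summing over the reorderings of any given word,
\[
\textstyle\sum U(\bs\al;\tau,\ti\tau)\,e_{\al_1}\cdots e_{\al_m}=\sum\ti U(\bs\al;\tau,\ti\tau)\,[[\cdots[e_{\al_1},e_{\al_2}],\ldots],e_{\al_m}].
\]
\end{thm}

\begin{lem}
\label{words}
{\bf(a)} If $\bs\al$ lists the classes of the $\tau$-HN factors of a $\ti\tau$-semistable object $E$, then $U(\bs\al;\tau,\ti\tau)\ne0$.

{\bf(b)} Suppose $\tau(\be)<\tau(\ga)$ implies $\ti\tau(\be)<\ti\tau(\ga)$ whenever $\be,\ga$ are sums of consecutive letters of $\bs\al$. If $U(\bs\al;\tau,\ti\tau)\ne0$, then $\tau$ is constant on $\bs\al$.
\end{lem}

\begin{proof}
(a) Call a word \emph{good} if the sums of its initial segments have $\ti\tau\le\ti\tau(E)$ and the sums of its final segments have $\ti\tau\ge\ti\tau(E)$. Then $\bs\al$ is good. As $\tau$ strictly decreases along $\bs\al$, \eqref{U} is the sum of $(-1)^{l-1}/l$ over groupings of $\bs\al$ into $l$ good blocks. A concatenation of good words is good. So is a word which is a final segment of one good word and an initial segment of another. Hence a set of cuts gives good blocks if and only if each cut does so separately. If there are $M$ such cuts, then $U=\sum_j\binom Mj\frac{(-1)^j}{j+1}=\int_0^1(1-y)^M\,dy>0$.

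(b) In a nonzero term of \eqref{U}, $\tau$ is constant on each $\bs\be^i$ by Theorem \ref{comb}(a). The sums of the $\bs\be^i$ have equal $\ti\tau$, and hence equal $\tau$.
\end{proof}

\section{The main results}
\label{s4}

\subsection{Assumptions and notation}

Our hypotheses are \cite[Ass.s 5.1--5.3]{J}. We restate the parts which we use.

\begin{ass}
\label{ass1}
$\A$ is noetherian, and $\B\subseteq\A$ is a full exact subcategory closed under isomorphisms and direct summands.

{\bf(a)} The objects of $\B$ have an Artin moduli stack $\M=\coprod_\al\M_\al$, locally of finite type. It has a direct sum map $\Phi$, an action $\Psi:(L,E)\mapsto L\otimes E$ of $[*/\Gm]$, and a rigidification $\Pi^\pl:\M\to\M^\pl$. All this lifts to locally finitely presented derived stacks $\bs\M,\bs\M^\pl$.

{\bf(b)} There is a perfect complex $\cE$ on $\M\times\M$, of rank $\chi(\al,\be)$ on $\M_\al\times\M_\be$. It is additive under $\Phi$ in each variable, and has weights $1,-1$ under $\Psi$. Write $\cE_{ij}$ for its pullback by $(E_1,E_2)\mapsto(E_i,E_j)$. The cotangent complex of $\bs\M$ restricts on $\M$ to the diagonal pullback of $\cE[-1]$. The map which $\bs\Phi$ induces on cotangent complexes is the projection
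\[
(\cE_{11}\oplus\cE_{22}\oplus\cE_{12}\oplus\cE_{21})[-1]\longrightarrow(\cE_{11}\oplus\cE_{22})[-1].
\]

{\bf(c)} Certain classes $\al\in C(\B)$ are called \emph{permissible}. For each there are an open $\dot\M^\pl_\al\subseteq\M^\pl_\al$ and a quasi-smooth `reduced' enhancement of $\dot\M^\pl_\al$. This maps to the enhancement given by $\bs\M^\pl$, by the identity on truncations, with relative cotangent complex $\cO^{o_\al}[2]$. We have $o_{\al+\be}\le o_\al+o_\be$ when all three classes are permissible.

{\bf(d)} For $k$ in a set $K$ there is a $\CC$-linear functor $F_k$ from $\A$ to vector spaces. It is exact on a full exact subcategory $\B_k\subseteq\B$, which is closed under summands and defines an open $\M_k\subseteq\M$. There it gives a vector bundle $\cV_k$, additive under $\Phi$ and of weight $1$ under $\Psi$, and this too lifts to $\bs\M$. The rank of $\cV_k$ is an additive function $n_k$ of the class, positive on nonzero objects. Every finite type substack of $\M^\pl$ lies in some $\M^\pl_k$.
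\end{ass}

Joyce's vertex algebra makes $\check H_i(\M^\pl)=\bigoplus_\al H_{i+2-2\chi(\al,\al)}(\M_\al^\pl)$ a graded Lie algebra \cite[\S4.2--\S4.3]{J}. Define $\Xi(L,E_1,E_2)=\Pi^\pl((L\otimes E_1)\oplus E_2)$. Paired with $\omega\in H^*(\M^\pl)$, the definition of the bracket reads
\begin{equation}
\int_{[\Pi^\pl_*a,\,\Pi^\pl_*b]}\omega=\Res_z\int_{a\boxtimes b}e\bigl(L^{-1}\otimes\cE_{12}^\vee\bigr)\,e\bigl(L\otimes\cE_{21}^\vee\bigr)\,\Xi^*\omega
\label{bracket}
\end{equation}
for $a\in H_*(\M_\al)$ and $b\in H_*(\M_\be)$. The sign in \cite[(4.10)]{J} is accounted for by $e(L^{-1}\otimes\cE_{12}^\vee)=(-1)^{\chi(\al,\be)}e(L\otimes\cE_{12})$. We write $*$ for the product in the enveloping algebra of $\check H_{\rm even}(\M^\pl)$.

\begin{ass}
\label{ass2}
$\cS$ is a set of weak stability conditions on $\A$ such that, for all $\tau,\ti\tau\in\cS$ and permissible $\al$:

{\bf(a)} Objects of $\A$ have $\tau$-HN filtrations, and $\tau$-(semi)stability is open on $\M$.

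{\bf(b)} $\M^\sst_\al(\tau)\subseteq\M^\pl_\al$ has finite type and lies in $\dot\M^\pl_\al$. Nonzero direct summands of its objects have permissible classes.

{\bf(c)} Let $R\ni\al$ be a finite set of permissible $\be$ with $\tau(\be)=\tau(\al)$ and $\M_\be^\sst(\tau)\ne\emptyset$. Then there is an additive $\la:K(\A)\to\RR$ such that for $\be\in R$, $\la(\be)$ is positive, zero or negative according as $\ti\tau(\be)$ is greater than, equal to or less than $\ti\tau(\al)$.

{\bf(d)} There is a function $\rk:C(\A)\to\{1,2,\ldots\}$, independent of $\tau$, with $\rk(\be+\ga)=\rk\be+\rk\ga$ whenever $\tau(\be)=\tau(\ga)$.

{\bf(e)} $\M_\al^\sst(\tau)$, and each stack $\bar\M^\sst_{(\al,\bs d)}(\bar\tau^\la_{\bs\mu})$ of Definition \ref{aux}, is a proper algebraic space if all its points are stable.
\end{ass}

\begin{ass}
\label{ass3}
Any two elements of $\cS$ are joined by a family $(\tau_s)_{s\in[0,1]}$ in $\cS$ such that:

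{\bf(a)} Each inequality $\tau_s(\be)<\tau_s(\ga)$ is an open condition on $s$.

{\bf(b)} For permissible $\al$, let $\Sigma_\al$ be the set of words $\bs\al$ in $C(\B)$ with sum $\al$ for which there are $r,s,u\in[0,1]$ and a grouping with $\M^\sst_{\al_i}(\tau_r)\ne\emptyset$ for all $i$, $U(\bs\al^j;\tau_r,\tau_s)\ne0$ for all $j$, and $\tau_u$ constant on the word $\bs\be$ of block sums. Then $\Sigma_\al$ is finite, and all sums of consecutive letters of its words are permissible.
\end{ass}

\subsection{Auxiliary categories}

\begin{dfn}[{\cite[Def.~5.5]{J}}]
\label{aux}
Take a quiver without oriented cycles, in which one or more sinks are marked by elements of $K$. An object of the abelian category $\bar\A$ is an $E\in\A$ together with a representation of the quiver whose space at each sink marked $k$ is $F_k(E)$. Its class is $(\be,\bs d)$, where $\be$ is the class of $E$ and $\bs d$ lists the dimensions at the unmarked vertices.

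Given $\tau\in\cS$, an additive $\la:K(\A)\to\RR$, and real weights $\bs\mu$ on the unmarked vertices, the weak stability condition $\bar\tau^\la_{\bs\mu}$ on $\bar\A$ is
\[
\bar\tau^\la_{\bs\mu}(\be,\bs d)=\bigl(\tau(\be),\,(\la(\be)+\bs\mu\cdot\bs d)/\rk\be\bigr)\quad\text{for }\be\ne0,
\]
ordered lexicographically. A class $(0,\bs d)$ lies above all of these if $\bs\mu\cdot\bs d>0$, and below them otherwise. We write $\bar\M^\sst_{(\be,\bs d)}(\bar\tau^\la_{\bs\mu})$ for the open substack of semistable points in the rigidified moduli stack of objects with $E\in\B_k$ for each mark $k$.

The \emph{pair space} $P^k_\be(\tau)$ is $\bar\M^\sst_{(\be,1)}(\bar\tau^0_1)$ for the quiver with one arrow, whose head is marked $k$.
\end{dfn}

\begin{dfn}
Let $\be$ be permissible, and let $\pi:X\to\M^\sst_\be(\tau)$ be a smooth map from a proper algebraic space, built from the $\cV_k$ by taking total spaces, flag bundles, open substacks and rigidifications. The same construction over $\bs\M$, and its base change to the reduced enhancement, give perfect obstruction theories $\EE_X\to\EE_X^\red\to\LL_X$ with a distinguished triangle
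\begin{equation}
\cO^{o_\be}[1]\longrightarrow\EE_X\longrightarrow\EE_X^\red .
\label{triangle}
\end{equation}
We always form $[X]_\virt$ using $\EE_X^\red$. Put
\[
\an X=\pi_*\bigl([X]_\virt\cap\ctop(T_\pi)\bigr)\in\check H_{2o_\be}(\M_\be^\pl).
\]
\end{dfn}

\begin{rem}
\label{reading}
The properness hypothesis \cite[Ass.~5.2(h)]{J} is stated for Definition \ref{aux}, in which $\bar\A$ is abelian and the $\bar\tau^\la_{\bs\mu}$ are weak stability conditions with open semistable loci. The proof in \cite{J} relies on these properties, and we count them as part of the hypothesis. Parts (a),(b) below are the consequences we use. Part (c) is a convention on $\B$.

{\bf(a)} \emph{Each $F_k$ is left exact.} For the one-arrow quiver $\bar\A$ is the comma category of $F_k$, which is abelian exactly when this holds. So $F_k(E')\subseteq F_k(E)$ for $E'\subseteq E$.

{\bf(b)} \emph{If $\tau(\be)<\tau(\ga)$, then $\tau(\be+\ga)<\tau(\ga)$. If also $\tau(\be+\ga)=\tau(\be)$, then}
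\[
\rk(\be+\ga)\le\rk\be,\qquad\la(\be+\ga)/\rk(\be+\ga)\ge\la(\be)/\rk\be .
\]
These are the see-saw inequalities for $\bar\tau^0_1$ on $(\be,1)+(\ga,0)$, and for $\bar\tau^\la_1$ on $(\be,0)+(\ga,0)$. They are automatic if $\tau$ is a stability condition, that is, if its see-saw inequalities are strict whenever $\tau(\be)\ne\tau(\ga)$. For merely weak $\tau$ they are not automatic, and must be checked in examples along with properness. We need them only for the $\la$ of Assumption \ref{ass2}(c). For instance they hold for $\mu$-stability on a surface with the $\la$ of \cite[\S7.2.3]{J}, since in the second case $\ga$ is the class of a finite length sheaf and $\la(\ga)\ge0$.

{\bf(c)} \emph{If $E\in\B$ has permissible class, and has a filtration with $\tau$-semistable factors on which $\tau\in\cS$ weakly decreases, then the factors lie in $\B$.} This says nothing when $\B=\A$, as in \cite[Th.~1.16]{J} and the applications there. For general $\B$ it is used tacitly in \cite[Prop.s 9.3, 10.2]{J}, and it cannot simply be dropped. For example, let $\A$ be the representations of $\bullet\to\bullet$, let $\B$ consist of the sums of copies of $E=(\CC\xrightarrow{1}\CC)$, let only the class $\al$ of $E$ be permissible, and let $F$ be the space at the second vertex. Take $\tau$ trivial and $\ti\tau$ such that $E$ is stable. Both semistable stacks are a point, but $P_\al(\tau)=\emptyset$ as $F(0\to\CC)=F(E)$. So Theorem \ref{thmA} would fail.
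\end{rem}

\subsection{Statement of the main theorems}

We write $\ep_\al(\tau)$ for the invariant called $[\M^\sst_\al(\tau)]_{\rm inv}$ in \cite{J}. Let $D_\al(\tau)$ be the set of words $\bs\al$ of permissible classes with $\sum\al_i=\al$, $\sum o_{\al_i}=o_\al$, and $\M^\sst_{\al_i}(\tau)\ne\emptyset$ for all $i$. Let $D^=_\al(\tau)$ be the subset of words on which $\tau$ is constant. Each sum below has only finitely many nonzero terms.

\begin{thm}
\label{thmA}
Under Assumptions \ref{ass1}--\ref{ass2} there are unique classes $\ep_\al(\tau)\in\check H_{2o_\al}(\M^\pl_\al)$, for $\tau\in\cS$ and permissible $\al$, such that:
\begin{itemize}
\item[{\bf(i)}] If $\M^\st_\al(\tau)=\M^\sst_\al(\tau)$, then $\ep_\al(\tau)=[\M^\sst_\al(\tau)]_\virt$.
\item[{\bf(ii)}] If $\M^\sst_\al(\tau)=\M^\sst_\al(\ti\tau)$, then $\ep_\al(\tau)=\ep_\al(\ti\tau)$.
\item[{\bf(iii)}] For every $k$ with $\M^\sst_\al(\tau)\subseteq\M_k^\pl$,
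\begin{equation}
\an{P^k_\al(\tau)}=\sum_{\bs\al\in D^=_\al(\tau)}\frac{(-1)^{m-1}n_k(\al_1)}{m!}\,[[\cdots[\ep_{\al_1}(\tau),\ep_{\al_2}(\tau)],\ldots],\ep_{\al_m}(\tau)].
\label{pairs}
\end{equation}
\end{itemize}
\end{thm}

Equation \eqref{pairs} determines the invariants recursively, so they inherit any deformation invariance of the virtual classes of pair spaces.

\begin{thm}
\label{thmB}
Under Assumptions \ref{ass1}--\ref{ass2}, let $\tau,\ti\tau\in\cS$ and let $\al$ be permissible. Suppose that for all words $\bs\al$ in $C(\B)$ with sum $\al$:
\begin{itemize}
\item[{\bf(i)}] if $U(\bs\al;\tau,\ti\tau)\ne0$ and all $\M^\sst_{\al_i}(\tau)\ne\emptyset$, then $\tau$ is constant on $\bs\al$;
\item[{\bf(ii)}] if $U(\bs\al;\ti\tau,\tau)\ne0$ and all $\M^\sst_{\al_i}(\ti\tau)\ne\emptyset$, then $\tau$ is constant on $\bs\al$ and $\M^\sst_{\al_i}(\ti\tau)\subseteq\M^\sst_{\al_i}(\tau)$ for all $i$.
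\end{itemize}
Then
\begin{equation}
\ep_\al(\ti\tau)=\sum_{\bs\al\in D^=_\al(\tau)}U(\bs\al;\tau,\ti\tau)\,\ep_{\al_1}(\tau)*\cdots*\ep_{\al_m}(\tau).
\label{dominant}
\end{equation}
\end{thm}

\begin{thm}
\label{thmC}
Under Assumptions \ref{ass1}--\ref{ass3}, for all $\tau,\ti\tau\in\cS$ and permissible $\al$,
\begin{equation}
\ep_\al(\ti\tau)=\sum_{\bs\al\in D_\al(\tau)}U(\bs\al;\tau,\ti\tau)\,\ep_{\al_1}(\tau)*\cdots*\ep_{\al_m}(\tau).
\label{general}
\end{equation}
\end{thm}

Both index sets are closed under reordering. So by Theorem \ref{comb}(c), equations \eqref{dominant} and \eqref{general} are equivalent to the identities in $\check H_{\rm even}(\M^\pl)$ with $\ti U$ in place of $U$ and iterated brackets in place of products.

\section{A Lie bracket relation on virtual classes}
\label{s5}

\subsection{Set up}

Fix $\tau\in\cS$ and a permissible $\al$ with $\M^\sst_\al(\tau)\ne\emptyset$, and put $t=\tau(\al)$. Call $k\in K$ \emph{large} if $\M_\al^\sst(\tau)\subseteq\M_k^\pl$.

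\begin{dfn}
\label{algebra}
Let $R$ be the set of classes of nonzero direct summands of objects of $\M^\sst_\al(\tau)$. These classes are permissible. If $\be\in R$, then every object of $\M^\sst_\be(\tau)$ is such a summand, as we can substitute it for a given one. So it lies in $\B_k$ for large $k$. Likewise, if a word in $R$ has its sum in $R$, then so do all its subwords.

The set $R$ is finite. Indeed a splitting $E=E_1\oplus E_2$ is the same as an involution of $E$, also in families. So the stack of split semistable objects of class $\al$ embeds in the inertia stack of a finite type stack, and it meets only finitely many of the open and closed substacks $\M_\be\times\M_{\al-\be}$.

Let $\cU_\be$ be the part of the enveloping algebra of class $\be$ and degree $2o_\be$. Put $\cU=\QQ\oplus\bigoplus_{\be\in R}\cU_\be$. For $a\in\cU_\be$ and $b\in\cU_\ga$, define $ab=a*b$ if $\be+\ga\in R$ and $o_\be+o_\ga=o_{\be+\ga}$, and $ab=0$ otherwise. By subadditivity of $o$, a product of elements of classes $\be_1,\ldots,\be_m$, however bracketed, is their $*$-product if $\be=\sum\be_i$ lies in $R$ and $o_\be=\sum o_{\be_i}$, and is zero otherwise. For $\be\in R$ these words form $D^=_\be(\tau)$. Thus $\cU$ is an associative algebra. Elements without constant term are nilpotent, as $\rk$ is additive on $R$.
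\end{dfn}

For $E\in\cC_t$, call $0\ne E'\subsetneq E$ \emph{tight} if $\tau(E')=\tau(E/E')$, and \emph{strict} if $E'$ and $E/E'$ lie in $\cC_t$. For $E$ in $\M^\sst_\be(\tau)$ with $\be\in R$, Remark \ref{reading}(c) shows that $E'$ is strict exactly when $E'\oplus E/E'$ lies in $\M_\be^\sst(\tau)$. Then $E'$ and $E/E'$ have classes in $R$. The next lemma has content only when $\tau$ is weak.

\begin{lem}
\label{saturate}
{\bf(a)} A nonzero kernel of a morphism in $\cC_t$ has $\tau=t$.

{\bf(b)} Let $E\in\cC_t$, and let $0\ne E'\subseteq E$ have $\tau(E')=t$. Then there is $E'\subseteq E''\subseteq E$ with $E'',E/E''\in\cC_t$, $\rk E''\le\rk E'$ and $\la(E'')/\rk E''\ge\la(E')/\rk E'$. If $E'$ is tight, then $E''$ is strict.
\end{lem}

\begin{proof}
(a) The kernel has $\tau\le t$, and we may assume that the image is nonzero, so it has $\tau=t$. If the kernel had $\tau<t$, then so would the source, by Remark \ref{reading}(b).

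(b) Let $E''/E'$ be the part of the HN filtration of $E/E'$ with $\tau>t$. Nonzero quotients of $E$ have $\tau\ge t$, so $E/E''\in\cC_t$. If $E'$ is tight, then $E''\ne E$. The see-saw property gives $\tau(E'')\ge t$, and all nonzero subobjects of $E''$ have $\tau\le t$, so $\tau(E'')=t$. If some quotient $E''/G$ had $\tau<t$, then $\tau(G)=t$, and Remark \ref{reading}(b) would give $\tau(E'')<t$. Hence $E''\in\cC_t$. The inequalities are Remark \ref{reading}(b) for $E'$ and $E''/E'$.
\end{proof}

\begin{lem}
\label{test}
An object of $\bar\A$ of class $(\be,\bs d)$, with $\be\in R$ and underlying object $E\in\B$, is $\bar\tau^\la_{\bs\mu}$-semistable if and only if:
\begin{itemize}
\item[{\bf(i)}] $E$ is $\tau$-semistable;
\item[{\bf(ii)}] subobjects of class $(0,\bs d')$ have $\bs\mu\cdot\bs d'\le0$, and nonzero quotients of class $(0,\bs d')$ have $\bs\mu\cdot\bs d'>0$;
\item[{\bf(iii)}] each subobject with strict underlying object $E'$ and dimension vector $\bs d'$ has
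\[
(\la(E')+\bs\mu\cdot\bs d')/\rk E'\le(\la(E)+\bs\mu\cdot\bs d)/\rk E .
\]
\end{itemize}
It is stable if and only if, in addition, equality never holds in {\bf(iii)}.
\end{lem}

\begin{proof}
With `tight' in place of `strict' this restates the definition, using additivity of $\rk$. Given a subobject with $E'$ tight, set its unmarked vector spaces to zero if $\bs\mu\cdot\bs d'<0$, and then enlarge $E'$ to the $E''$ of Lemma \ref{saturate}(b). Neither step decreases the left hand side of (iii).
\end{proof}

\subsection{Objects with two vectors}

\begin{dfn}
\label{cases}
We treat two cases together. In each we specify \emph{objects} $x$, their \emph{types} $\nu$, and two vector spaces $G_1(x),G_2(x)$.
\begin{itemize}
\item[(A)] An object is a point $E$ of $\M^\sst_\be(\tau)$ with $\be\in R$, and its type is $\be$. We take $G_1=F_k$ and $G_2=F_l$ for large $k,l$.
\item[(B)] Fix a large $k$, and write $F=F_k$, $n=n_k$ and $N=n(\al)$. An object is an $E$ as in (A) with a \emph{flag} $0=V_0\subseteq V_1\subseteq\cdots\subseteq V_N=F(E)$, in which each $\gr_i=V_i/V_{i-1}$ has dimension at most $1$. Its type is $(\be,I)$, where $I=\{i:\gr_i\ne0\}$ is its set of \emph{labels}, so that $|I|=n(\be)$. We take $G_1=\gr_a$ and $G_2=\gr_b$ for some $a,b$.
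\end{itemize}
In (B), types are added only if their labels are disjoint, and we then take the union of the labels. Let $\cT^i_\nu$ be the stack of pairs $(x,u)$ with $x$ of type $\nu$ and $u\in G_i(x)$. Let $\cT_\nu$ be the stack of triples $(x,u_1,u_2)$ with $u_i\in G_i(x)$. These are smooth and representable over $\M_\be$. If $G_i(x)$ is a line, then the locus $u\ne0$ in $\cT^i_\nu$ is the rigidified stack of objects of type $\nu$. For $\nu=\nu_1+\nu_2$, direct sum gives a map
\[
\iota:\cT^1_{\nu_1}\times\cT^2_{\nu_2}\longrightarrow\cT_\nu,\qquad\bigl((x_1,u_1),(x_2,u_2)\bigr)\longmapsto(x_1\oplus x_2,u_1,u_2),
\]
which lifts to the unreduced derived enhancements.
\end{dfn}

\begin{prop}
\label{master}
Let $\nu$ be a type with $g_i=\dim G_i(x)>0$ for $i=1,2$. Let $W\subseteq\cT_\nu$ be an open substack which is a proper algebraic space and is preserved by rescaling $u_1$. Let $W_1\subseteq\cT^1_\nu$ and $W_2\subseteq\cT^2_\nu$ be its loci $u_2=0$ and $u_1=0$. Suppose that for each splitting $\nu=\nu_1+\nu_2$ we have $\iota^{-1}(W)=X^1_{\nu_1}\times X^2_{\nu_2}$, where the open substacks $X^i_{\nu_i}$ are proper algebraic spaces, possibly empty. Then in $\cU$,
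\begin{equation}
g_2\an{W_1}-g_1\an{W_2}+\sum_{\nu=\nu_1+\nu_2}\bigl[\an{X^1_{\nu_1}},\an{X^2_{\nu_2}}\bigr]=0.
\label{relation}
\end{equation}
\end{prop}

\begin{proof}
Let $\Gm$ rescale $u_1$, in such a way that $[W/\Gm]$ classifies tuples $(L,x,u_1,u_2)$ with $u_1\in L^{-1}\otimes G_1(x)$ and $u_2\in G_2(x)$. The action lifts to both derived enhancements. The projections $p:W\to\M_\be$ and $\pi=\Pi^\pl\circ p$ descend to $[W/\Gm]$, and $T_p$ is an extension of $T_\pi$ by $\cO$.

\smallskip\noindent{\bf Fixed points.} Points of $W$ have no automorphisms. So at a fixed point, for each $\theta\in\Gm$ there is a unique automorphism of $x$ which takes $(u_1,u_2)$ to $(\theta u_1,u_2)$. These form a cocharacter, which gives a grading $x=\bigoplus_jx^j$ with $u_1\in G_1(x^1)$ and $u_2\in G_2(x^0)$. Rescaling any other summand would be an automorphism of the triple, so $x=x^1\oplus x^0$. Hence the disjoint union of $W_1$ (where $x^0=0$), $W_2$ (where $x^1=0$) and the spaces $Z=X^1_{\nu_1}\times X^2_{\nu_2}$ maps bijectively to $W^{\Gm}$ on $\CC$-points. On these pieces the equivariant universal object is $L\otimes x$, $x$ and $(L\otimes x_1)\oplus x_2$, respectively.

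\smallskip\noindent{\bf Obstruction theories.} The $W_i$ are open in zero sections of vector bundles, and have normal bundles $L\otimes G_2$ and $L^{-1}\otimes G_1$. So they are open and closed in $W^{\Gm}$, and carry their usual virtual classes.

On $Z$, the bundle $\iota^*T_p$ has a filtration with factors $L^{-1}\otimes G_1(x)$, $G_2(x)$ and, in case (B), $\Hom(\gr_ix,\gr_jx)$ for $i<j$, where $x=(L\otimes x_1)\oplus x_2$. So $d\iota$ identifies $T_{p_1}\oplus T_{p_2}$ with its weight zero part, where $p_i,\pi_i$ are the projections of $X^i_{\nu_i}$. Call the remaining part $T'$. By Assumption \ref{ass1}(b), $d\bs\Phi$ identifies the tangent complex of $\bs\M_{\be_1}\times\bs\M_{\be_2}$ with the weight zero part of the pullback of that of $\bs\M_\be$. The remaining part is $(L^{-1}\otimes\cE_{12}^\vee\oplus L\otimes\cE_{21}^\vee)[1]$.

It follows that $\iota$ identifies the weight zero part of $\iota^*\EE_W$ with $\EE_Z=\EE_{X^1}\boxplus\EE_{X^2}$, compatibly with the maps to cotangent complexes. So the cotangent complex of $Z\to W^{\Gm}$ vanishes in degrees $0$ and $-1$. This map is therefore \'etale, and being injective it is an open embedding. As the first term of \eqref{triangle} has weight zero, the virtual normal bundle for $\EE_W^\red$ satisfies
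\begin{equation}
e(\mathcal N)^{-1}=e(T')^{-1}\,e(L^{-1}\otimes\cE_{12}^\vee)\,e(L\otimes\cE_{21}^\vee).
\label{normal}
\end{equation}
Apply Lemma \ref{reduce} to $\EE_Z$, taking for $\EE_0$ the weight zero part of $\iota^*\EE^\red_W$ and $\EE_1=\EE^\red_{X^1}\boxplus\EE^\red_{X^2}$. It shows that the virtual class of $Z$ as a fixed locus is $[X^1_{\nu_1}]_\virt\boxtimes[X^2_{\nu_2}]_\virt$ if $o_{\be_1}+o_{\be_2}=o_\be$, and is zero otherwise.

\smallskip\noindent{\bf Residues.} Put $d=\rank T_\pi$ and take $\omega\in H^*(\M_\be^\pl)$. Apply Theorem \ref{virt}(b) to the reduced enhancement, with
\[
\eta=c_{d-1}(T_\pi)\,\pi^*\omega .
\]
On $W_1$ the class $\pi^*\omega$ does not involve $z$, as $\M^\pl$ is rigidified. Also $T_\pi=T_1\oplus(L\otimes G_2)$, where $T_1$ is the relative tangent bundle of $W_1$ over $\M^\pl_\be$. Hence
\[
\frac{c_{d-1}(T_\pi)}{e(L\otimes G_2)}=c_{\rank T_1-1}(T_1)+\ctop(T_1)\bigl(g_2z^{-1}+O(z^{-2})\bigr),
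\]
and the residue is $g_2\int_{\an{W_1}}\omega$. In the same way $W_2$ gives $-g_1\int_{\an{W_2}}\omega$.

On $Z$ we have $T_\pi=T_{\pi_1}+T_{\pi_2}+T'+\cO$ in equivariant K-theory, so
\[
c_{d-1}(T_\pi)=\ctop(T_{\pi_1})\,\ctop(T_{\pi_2})\,e(T').
\]
The factor $e(T')$ cancels against \eqref{normal}, and $\pi^*\omega$ is the pullback of $\Xi^*\omega$. By \eqref{bracket}, the residue is the integral of $\omega$ over $[\an{X^1_{\nu_1}},\an{X^2_{\nu_2}}]$. Here the bracket is taken in $\cU$, so it vanishes if $o_{\be_1}+o_{\be_2}>o_\be$. The residues sum to zero for every $\omega$, which proves \eqref{relation}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}
\label{s6}

If $\M^\sst_\al(\tau)=\emptyset$, then (i) forces $\ep_\al(\tau)=0$, and both sides of \eqref{pairs} vanish. Otherwise use the notation of \S\ref{s5}, and let $k,l$ be large and $\be\in R$.

By Lemma \ref{test}, $P^k_\be=P^k_\be(\tau)$ consists of the pairs $(E,u)$ with $E$ semistable and $u\notin F_k(E')$ whenever $E'$ is zero or strict. Similarly, take the quiver with one unmarked vertex, of dimension and weight $1$, and arrows to sinks marked $k$ and $l$, and take $\la=0$. Its semistable locus $W$ consists of the triples $(E,u_1,u_2)$ with $E$ semistable and $(u_1,u_2)\notin F_k(E')\oplus F_l(E')$ whenever $E'$ is zero or strict. In both cases all points are stable, so these are proper algebraic spaces. Clearly $W_1=P^k_\be$ and $W_2=P^l_\be$.

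We claim that $\iota^{-1}(W)=P^k_{\be_1}\times P^l_{\be_2}$. If $u_1\in F_k(E_1')$ with $E_1'$ zero or strict in $E_1$, then $E_1'\oplus E_2$ shows that the direct sum is not in $W$. The same holds for $u_2$. Conversely, let both pairs be stable, and suppose that $E'\subset E=E_1\oplus E_2$ is strict with $u_1\in F_k(E')$ and $u_2\in F_l(E')$. By left exactness $u_1\in F_k(E_1')$, where $E_1'=E'\cap E_1=\ker(E'\to E_2)$. So $E_1'\ne0$, and $\tau(E_1')=t$ by Lemma \ref{saturate}(a). Also $E_1/E_1'$ is the image of $E_1\to E/E'$, so it lies in $\cC_t$. If it were nonzero, then $E_1'$ would be tight, and so contained in a strict subobject, contradicting stability of $(E_1,u_1)$. Thus $E_1\subseteq E'$, and likewise $E_2\subseteq E'$, which is absurd.

Put $\Up^k=\sum_{\be\in R}\an{P^k_\be}\in\cU$, and let $\partial_k$ be the derivation of $\cU$ which acts on $\cU_\be$ by $n_k(\be)>0$. Case (A) of Proposition \ref{master}, summed over $\be$, is now equation \eqref{flat}.

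By induction on $\rk\be$, the equation $\partial_kA=\Up^kA$ has exactly one solution in $\cU$ with any given constant term. Let $A$ be the solution with constant term $1$, and put $D=\partial_lA-\Up^lA$. By \eqref{flat},
\[
\partial_kD=(\partial_l\Up^k-\partial_k\Up^l-\Up^l\Up^k)A+\Up^k\partial_lA=\Up^kD.
\]
As $D$ has constant term $0$, it vanishes. So $A$ does not depend on $k$. Write $\log A=\ep=\sum_\be\ep_\be$. Then for every large $k$,
\[
\Up^k=(\partial_ke^\ep)e^{-\ep}=\sum_{m\ge1}\frac1{m!}(\ad\ep)^{m-1}(\partial_k\ep).
\]
The component of this in $\cU_\be$ is \eqref{pairs} for $\be$. It expresses $n_k(\be)\ep_\be$ in terms of $\an{P^k_\be}$ and brackets of classes of smaller $\rk$. By induction, $\ep_\be$ lies in $\check H_{2o_\be}(\M^\pl_\be)$, is uniquely determined, and equals the class we would obtain by starting from $\be$ in place of $\al$. So $\ep_\al(\tau):=\ep_\al$ is the unique solution of (iii).

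In case (i) there are no strict subobjects. So $R=\{\al\}$, and $P^k_\al$ is a $\mathbb P^{n_k(\al)-1}$-bundle over $\M^\sst_\al(\tau)$. Theorem \ref{virt}(a) gives $\an{P^k_\al}=n_k(\al)[\M^\sst_\al(\tau)]_\virt$, as required. For (ii), the stack $\M^\sst_\al(\tau)$ determines $R$, the stacks $\M^\sst_\be(\tau)$ for $\be\in R$, and the strict subobjects of their points. So it determines the $P^k_\be$, and hence $\ep$.\qed

\section{Proof of Theorem \ref{thmB}}
\label{s7}

By Lemma \ref{words}(a) and Remark \ref{reading}(c), hypotheses (i),(ii) of Theorem \ref{thmB} imply:
\begin{itemize}
\item[(D1)] $\M_\al^\sst(\ti\tau)\subseteq\M^\sst_\al(\tau)$.
\item[(D2)] The $\ti\tau$-HN factors of any object of $\M^\sst_\al(\tau)$ are $\tau$-semistable with $\tau=\tau(\al)$.
\end{itemize}
We will prove \eqref{dominant} from (D1),(D2) alone. If $\M_\al^\sst(\tau)=\emptyset$, both sides vanish. Otherwise use the notation of \S\ref{s5}, in case (B) of Definition \ref{cases}, and drop the index $k$. Take $\la$ as in Assumption \ref{ass2}(c) for the set $R$. Then for $\ga,\ga'\in R$ with $\la(\ga+\ga')=0$,
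\begin{equation}
\ti\tau(\ga)>\ti\tau(\ga')\iff\la(\ga)>0.
\label{sign}
\end{equation}

\subsection{Wall-crossing for flags}

Let $\mathbb K\subset\RR$ be the countable field generated by $\la(R)$. Choose $w_1,\ldots,w_N>0$, linearly independent over $\mathbb K$, with $w_i>\rk\al\cdot(w_{i+1}+\cdots+w_N)$. Write $w(I)=\sum_{i\in I}w_i$, and for $s\ge0$ put
\[
\si_s(\be,I)=(s\la(\be)+w(I))/\rk\be .
\]
For any two types, the choice of the $w_i$ gives
\begin{equation}
\si_0(\be,I)>\si_0(\ga,J)\quad\text{if }\min I<\min J.
\label{lex}
\end{equation}

Let $x=(E,V_\bullet)$ have type $\nu=(\be,I)$. A subobject $E'\subseteq E$ inherits the flag $V_i\cap F(E')$, so it has labels $I(E')\subseteq I$ and a slope $\si_s(E')$. With $\mu_i=w_i-w_{i+1}>0$ and $w_{N+1}=0$,
\begin{equation}
\textstyle w(I(E'))=\sum_i\mu_i\dim(V_i\cap F(E')).
\label{weight}
\end{equation}
Call $x$ \emph{$s$-semistable} if $\si_s(E')\le\si_s(E)$ for all strict $E'$. By Lemma \ref{saturate}(b), the inequality then holds for all $E'$ with $\tau(E')=t$. Call a strict $E'$ \emph{critical} if equality holds.

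Let $X_\nu(s)$ be the rigidified stack of $s$-semistable objects of type $\nu$. It equals $\bar\M^\sst_{(\be,\bs d)}(\bar\tau^{s\la}_{\bs\mu})$ for the quiver $V_1\to\cdots\to V_N\to F(E)$ with $d_i=|I\cap\{1,\ldots,i\}|$, since Lemma \ref{test}(ii) says that all the maps are injective. So it is a proper algebraic space if there are no critical subobjects.

Call $s$ a \emph{wall} if $\si_s(\nu_1)=\si_s(\nu_2)$ for two types $\nu_i=(\be_i,I_i)$ with disjoint labels. This equation reads
\[
cs=\frac{w(I_1)}{\rk\be_1}-\frac{w(I_2)}{\rk\be_2},\qquad\text{where}\quad c=\frac{\la(\be_2)}{\rk\be_2}-\frac{\la(\be_1)}{\rk\be_1}\in\mathbb K.
\]
By linear independence $cs\ne0$. So there are finitely many walls, and $0$ is not one of them. Order the two types so that $c>0$, and let $\Omega(s)$ be the set of all such pairs $(\nu_1,\nu_2)$. Then $I_1$ and $I_2$ are the sets of $i$ for which the coefficient of $w_i$ in $s$ is positive and negative, respectively. So \emph{$I_1$ and $I_2$ depend only on $s$}. Moreover
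\begin{equation}
\si_{s'}(\nu_1)-\si_{s'}(\nu_2)=c(s-s').
\label{cross}
\end{equation}
The type of a critical subobject and its complement in $\nu$ form a pair in $\Omega(s)$, in some order. So off the walls $X_\nu(s)$ is proper, and is locally constant in $s$.

\begin{prop}
\label{simple}
Let $s$ be a wall, and let $s_-<s<s_+$ be close to it. If the labels of $\nu$ are not $I_1\cup I_2$, then $X_\nu(s_\pm)=X_\nu(s)$. If they are, then
\[
\an{X_\nu(s_+)}-\an{X_\nu(s_-)}=\sum_{(\nu_1,\nu_2)\in\Omega(s):\ \nu_1+\nu_2=\nu}\bigl[\an{X_{\nu_1}(s)},\an{X_{\nu_2}(s)}\bigr].
\]
\end{prop}

\begin{proof}
In the first case there are no critical subobjects, and the claim is clear. In the second, \eqref{cross} shows that $X_\nu(s_-)$ is the locus in $X_\nu(s)$ where no critical subobject has labels $I_1$. Likewise $X_\nu(s_+)$ is the locus where none has labels $I_2$. Choose $a\in I_1$ and $b\in I_2$. Let $W\subseteq\cT_\nu$ be the open substack where $x$ is $s$-semistable, $(u_1,u_2)\ne0$, $x\in X_\nu(s_-)$ if $u_2=0$, and $x\in X_\nu(s_+)$ if $u_1=0$. The formula is \eqref{relation} for $W$, so it remains to check the hypotheses of Proposition \ref{master}.

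\smallskip\noindent{\bf Properness.} Add to the quiver a vertex $V_\infty$, of dimension $1$ and small negative weight $-\delta$, with arrows $\phi_a:V_a\to V_\infty$ and $\phi_b:V_b\to V_\infty$. Lemma \ref{test}(ii) now says that the $V_i$ form a flag and $(\phi_a,\phi_b)\ne0$. In Lemma \ref{test}(iii), the new vertex changes the left side minus the right side by $\delta/\rk E>0$ if the subobject omits $V_\infty$, and by $\delta/\rk E-\delta/\rk E'<0$ otherwise. Only finitely many classes of subobjects occur. So for small $\delta$ equality never holds, and the semistable locus is proper. Condition (iii) says that $x$ is $s$-semistable and that $(\phi_a,\phi_b)$ vanishes on no critical subobject.

Consider the closed subspace where $\phi_a(V_{a-1})=\phi_b(V_{b-1})=0$. There $V_\infty$ is a quotient line of $\gr_a\oplus\gr_b$, and we let $(u_1,u_2)$ span the kernel. Then $(\phi_a,\phi_b)$ vanishes on a subobject with labels $I_1$ exactly when $\phi_a=0$, that is, when $u_2=0$. The same holds for $I_2$ and $u_1$. So this closed subspace is $W$.

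\smallskip\noindent{\bf Direct sums.} Suppose $(x_1\oplus x_2,u_1,u_2)\in W$, with $u_i\in G_i(x_i)$. Then $E_1$ and $E_2$ are both critical, so $u_1,u_2\ne0$. Hence $a$ is a label of $x_1$, $(\nu_1,\nu_2)\in\Omega(s)$, and $x_1,x_2$ are $s$-semistable.

Conversely, given these conditions, we must show that $x_1\oplus x_2$ is $s$-semistable. Let $E'\subset E_1\oplus E_2$ be strict, and let $E_1'\subseteq E_1$ and $E_2'\subseteq E_2$ be the kernel and image of $E'\to E_2$. Each is zero or has $\tau=t$, by Lemma \ref{saturate}(a). Left exactness and \eqref{weight} give $w(I(E'))\le w(I(E_1'))+w(I(E_2'))$. So $\si_s(E')$ is at most a weighted mean of the slopes of the nonzero $E_i'$, and each of these is at most $\si_s(E_i)=\si_s(\nu)$. Thus $\iota^{-1}(W)$ is $X_{\nu_1}(s)\times X_{\nu_2}(s)$ if $(\nu_1,\nu_2)\in\Omega(s)$, and is empty otherwise.
\end{proof}

\subsection{An ordered product}

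Work in $\cU[q_1,\ldots,q_N]/(q_1^2,\ldots,q_N^2)$, with the $q_i$ central. Put $q_I=\prod_{i\in I}q_i$ and $q=q_1+\cdots+q_N$. For $s$ not a wall, define
\[
\Gamma(s)=\prod_{\nu=(\be,I)}\bigl(1+C_\nu(s)\bigr),\qquad C_\nu(s)=\an{X_\nu(s)}\,q_I,
\]
with the factors in order of decreasing $\si_s(\nu)$. Ties do not matter, since $C_\nu C_{\nu'}=0$ when $\nu$ and $\nu'$ share a label.

\begin{prop}
\label{constant}
$\Gamma(s)$ does not depend on $s$.
\end{prop}

\begin{proof}
It is constant between walls. Near a wall $s$, collect the factors into groups by the value of $\si_s(\nu)$. The groups occur in the same order at $s_-$ and at $s_+$. Within a group, two types have disjoint labels only if they form a pair in $\Omega(s)$, with labels $I_1,I_2$. So products of three $C_\nu$ vanish. By \eqref{cross}, the group contributes
\[
\textstyle 1+\sum C_\nu(s_-)+\sum C_{\nu_1}C_{\nu_2}\quad\text{at }s_-,\qquad 1+\sum C_\nu(s_+)+\sum C_{\nu_2}C_{\nu_1}\quad\text{at }s_+,
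\]
where the second sums are over the pairs of $\Omega(s)$ in the group. These expressions agree by Proposition \ref{simple}.
\end{proof}

For $A=1+\sum_\be A_\be\in\cU$, write $A(y)=1+\sum_\be A_\be\,y^{n(\be)}$.

\begin{lem}
\label{telescope}
If $\partial A=\Up A$, where $\Up=\sum_{\be\in R}\Up_\be$, then
\[
\prod_{(\be,I)}\bigl(1+(n(\be)-1)!\,\Up_\be\,q_I\bigr)=A(q),
\]
where the product is over all types, in order of increasing $\min I$.
\end{lem}

\begin{proof}
Put $y=q_{i+1}+\cdots+q_N$. The factors with $\min I=i$ have product $1+q_i\sum_\be\Up_\be y^{n(\be)-1}$. Since $q_i^2=0$, Taylor's formula and $\partial A=\Up A$ give
\[
\textstyle A(q_i+y)=A(y)+q_i\frac{dA}{dy}(y)=\bigl(1+q_i\sum_\be\Up_\be y^{n(\be)-1}\bigr)A(y).
\]
Apply this for $i=1,\ldots,N$, and use $A(0)=1$.
\end{proof}

\subsection{Completing the proof}

\noindent{\bf The first chamber.} By \eqref{lex}, a strict $E'$ violates $0$-semistability exactly when $F(E')$ contains the line $V_{\min I}$. So $X_{(\be,I)}(0)$ is the bundle of complete flags in $F(E)/\CC u$ over $P_\be(\tau)$. Theorem \ref{virt}(a) gives $\an{X_{(\be,I)}(0)}=(n(\be)-1)!\,\an{P_\be(\tau)}$. By Lemma \ref{telescope}, $\Gamma(0)=A(q)$, where $A=\exp\sum_{\be\in R}\ep_\be(\tau)$ as in \S\ref{s6}.

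\smallskip\noindent{\bf The last chamber.} Let $s\gg0$. For $\be\in R$ with $\la(\be)=0$, let $P'_\be$ be $\bar\M^\sst_{(\be,1)}(\bar\tau^{s\la}_1)$ for the one-arrow quiver. By Lemma \ref{test} it is proper, and consists of the pairs $(E,u)$ with $E$ $\tau$-semistable and $u\ne0$ such that every strict $E'$ has $\la(E')\le0$, and has $\la(E')<0$ if $u\in F(E')$. As before, $X_{(\be,I)}(s)$ is a flag bundle over $P'_\be$. Let $A'$ be the solution, with constant term $1$, of $\partial A'=\bigl(\sum_{\la(\be)=0}\an{P'_\be}\bigr)A'$. In $\Gamma(s)$ the factors with $\la>0$ come first and those with $\la<0$ come last. So Proposition \ref{constant} and Lemma \ref{telescope} give
\begin{equation}
A(q)=B_+\,A'(q)\,B_-,
\label{birkhoff}
\end{equation}
where $B_\pm-1$ involves only classes with $\pm\la>0$, and $A'$ only classes with $\la=0$.

\smallskip\noindent{\bf Identifying the middle factor.} We claim that $(\log A')_\al=\ep_\al(\ti\tau)$.

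Let $E$ lie in $\M^\sst_\be(\tau)$, with $\be\in R$ and $\la(\be)=0$. It is a summand of an object of $\M_\al^\sst(\tau)$, so by (D2) the nonzero proper steps of its $\ti\tau$-HN filtration are strict. By \eqref{sign}, $E$ is therefore $\ti\tau$-semistable if and only if $\la\le0$ on its strict subobjects.

Let $\ti R$ be the analogue of $R$ for $\ti\tau$, which is empty if $\M_\al^\sst(\ti\tau)$ is. If $\be\in\ti R$, then (D1) gives $\be\in R$, $\la(\be)=0$ and $\M^\sst_\be(\ti\tau)\subseteq\M^\sst_\be(\tau)$. So for an object of $\M^\sst_\be(\ti\tau)$, every $\ti\tau$-strict subobject is $\tau$-strict with $\la=0$. Conversely a $\tau$-strict subobject with $\la=0$ is $\ti\tau$-tight, and so lies in a $\ti\tau$-strict one. Hence $P'_\be=P_\be(\ti\tau)$ for $\be\in\ti R$.

Now $(\log A')_\al$ is a linear combination of the products $\an{P'_{\be_1}}*\cdots*\an{P'_{\be_m}}$ with $\sum\be_i=\al$ and $\sum o_{\be_i}=o_\al$, whose coefficients depend only on the $n(\be_i)$. By \S\ref{s6}, $\ep_\al(\ti\tau)$ is the same combination of the products of the $\an{P_{\be_i}(\ti\tau)}$ with $\be_i\in\ti R$. If all the $P'_{\be_i}$ are nonempty, there are $\ti\tau$-semistable objects of classes $\be_i$, with $\ti\tau(\be_i)=\ti\tau(\al)$, so all $\be_i$ lie in $\ti R$. This proves the claim.

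\smallskip\noindent{\bf Solving for the middle factor.} By \eqref{birkhoff}, $B_+^{-1}A(q)$ has no terms with $\la>0$, and its part with $\la=0$ is $A'(q)$. The first property is a recursion for $B_+^{-1}$, with solution
\[
\textstyle B_+^{-1}=1+\sum(-1)^pA_{\be_1}\cdots A_{\be_p}\,q^{n(\be_1+\cdots+\be_p)},
\]
summed over words in $R$ with $\la(\be_1+\cdots+\be_i)>0$ for all $i\le p$. Let $\ga\in R$ have $\la(\ga)=0$. As $n(\ga)\le N$, we have $q^{n(\ga)}\ne0$. So the second property gives
\[
\textstyle A'_\ga=\sum(-1)^{p-1}A_{\be_1}\cdots A_{\be_p},
\]
summed over words in $R$ with sum $\ga$ and $\la(\be_1+\cdots+\be_i)>0$ for all $i<p$. Since $\tau$ is constant on $R$, \eqref{sign} shows that this is $\sum S(\bs\be;\tau,\ti\tau)A_{\be_1}\cdots A_{\be_p}$, summed over all words in $R$ with sum $\ga$. Substitute this, and $A=\exp\sum_\be\ep_\be(\tau)$, into
\[
\ep_\al(\ti\tau)=(\log A')_\al=\sum_{\ga_1+\cdots+\ga_l=\al,\ \la(\ga_i)=0}\frac{(-1)^{l-1}}{l}A'_{\ga_1}\cdots A'_{\ga_l}.
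\]
For $\bs\al\in D^=_\al(\tau)$, the coefficient of $\ep_{\al_1}(\tau)*\cdots*\ep_{\al_m}(\tau)$ is \eqref{U}, term by term. This proves \eqref{dominant}.\qed

\section{Proof of Theorem \ref{thmC}}
\label{s8}

Join $\tau_0=\tau$ to $\tau_1=\ti\tau$ as in Assumption \ref{ass3}. Taking a grouping with one block shows that $\Sigma_\al$ contains every word which contributes to \eqref{general} for any pair $\tau_r,\tau_s$, so these sums are finite. By Lemma \ref{words}(a), $\Sigma_\al$ also contains the $\tau_r$-HN word of every object of $\M^\sst_\al(\tau_s)$.

Fix $\al$ and $u\in[0,1]$. Consider the finitely many words in $\Sigma_\ga$, where $\ga$ is $\al$ or a letter of a word in $\Sigma_\al$. Take $s$ so near $u$ that every strict $\tau_u$-inequality between sums of consecutive letters of these words also holds for $\tau_s$.

Then (D1),(D2) hold with $\tau_u,\tau_s$ in place of $\tau,\ti\tau$. Indeed, suppose an object $E$ of $\M^\sst_\ga(\tau_s)$ were not $\tau_u$-semistable. The first step $E_1$ of its $\tau_u$-HN filtration would have $\tau_u(E_1)>\tau_u(E/E_1)$, and the same would hold for $\tau_s$, a contradiction. So $\M^\sst_\ga(\tau_s)\subseteq\M_\ga^\sst(\tau_u)$ for all the classes $\ga$ above, which gives (D1). Next, $\tau_u$ weakly decreases along the $\tau_s$-HN word of an object of $\M^\sst_\al(\tau_u)$. A strict decrease would contradict $\tau_u$-semistability. So $\tau_u$ is constant on this word, and the factors are $\tau_u$-semistable by the inclusion just proved. This is (D2). Now \S\ref{s7} gives
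\begin{equation}
\ep_\al(\tau_s)=\sum_{\bs\be}U(\bs\be;\tau_u,\tau_s)\,\ep_{\be_1}(\tau_u)*\cdots*\ep_{\be_p}(\tau_u).
\label{local}
\end{equation}
Here $\bs\be$ runs over all words of permissible classes on which $\tau_u$ is constant, with $\sum\be_j=\al$ and $\sum o_{\be_j}=o_\al$. We have dropped the condition $\M^\sst_{\be_j}(\tau_u)\ne\emptyset$, as empty stacks have invariant zero.

For permissible $\be$ and $r\in[0,1]$, let $\ep'_\be(\tau_r)$ be the right hand side of \eqref{general} for $\be,\tau_0,\tau_r$. We claim that \eqref{local} also holds for $\ep'$. Expand its right hand side. We obtain a sum over words $\bs\al$ with groupings, and every $\bs\al$ in a nonzero term lies in the finite set $\Sigma_\al$. Fix $\bs\al\in\Sigma_\al$. All block sums are permissible. By subadditivity, the conditions on $o$ for $\bs\be$ and for the blocks are together equivalent to $\sum o_{\al_i}=o_\al$. The condition that $\tau_u$ be constant on $\bs\be$ may be dropped, by Lemma \ref{words}(b). So for $\bs\al\in D_\al(\tau_0)$, the coefficient of $\ep_{\al_1}(\tau_0)*\cdots*\ep_{\al_m}(\tau_0)$ is a sum over all groupings, which equals $U(\bs\al;\tau_0,\tau_s)$ by Theorem \ref{comb}(b). This proves the claim.

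Finally we show that $\ep_\al=\ep'_\al$ along the whole family, by induction on $\rk\al$. In \eqref{local}, the terms with $p\ge2$ have $\rk\be_j<\rk\al$, so they are the same for $\ep$ and $\ep'$. Subtracting gives
\[
\ep_\al(\tau_s)-\ep'_\al(\tau_s)=\ep_\al(\tau_u)-\ep'_\al(\tau_u)
\]
for $s$ near $u$. So this difference is locally constant on $[0,1]$. It vanishes at $0$ by Theorem \ref{comb}(b). Hence it vanishes at $1$, which is \eqref{general}.\qed

\end{document}
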